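\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\Res{\operatorname{Res}}
\title{Real conics on Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A general intersection of four quadrics in $\PP^7$ contains $9728$ conics, and a general quintic threefold contains $609250$. When the threefold is real, the number of real conics varies with it. We use a tropical degeneration with positive coefficients to prove that the first problem is maximal: all $9728$ conics can be real. For the quintic we obtain $420250$ real conics.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

How many conics lie on a Calabi--Yau complete intersection threefold, and how many of them can be real? The complex answer is a Chern number. It is $609250$ for a general quintic \cite{Ka86} and $9728$ for a general intersection of four quadrics \cite{LT,Giv}. The real question is an instance of Fulton's question on real solutions of enumerative problems \cite[\S7.2]{Fu}. A problem is called maximal if all its solutions are real for some generic real data.

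Maximality is known for conics tangent to five conics \cite{RTV}, for Schubert problems on Grassmannians \cite{Va}, and for conics meeting linear subspaces of $\PP^n$ \cite{BP}. A generic real quintic has at least $15$ real lines \cite{FK,OT}, and the possible numbers of real lines were recently determined with the help of certified computations \cite{Lines}. We know of no such result for conics on a Calabi--Yau threefold.

\begin{thm}\label{main}
There is a smooth real intersection of four quadrics in $\PP^7$ which contains exactly $9728$ conics, all of them real.
\end{thm}

For the quintic we fall short of maximality.

\begin{thm}\label{quintic}
There is a smooth real quintic threefold which contains exactly $609250$ conics, at least $420250$ of them real.
\end{thm}

We locate the other $189000$ conics too, but do not decide whether they are real.

We degenerate the threefold to a union of linear spaces, as Katz did for lines \cite{Ka83}, and stretch the remaining data one coordinate at a time, as in the floor decompositions of \cite{BM,BP}. The tropical solutions that we use have multiplicity one or two, and positivity of the coefficients makes the double ones real. For the quintic we also need real critical points of products of powers of linear forms. There we combine Varchenko's reality argument \cite{Var} with exponents of very different sizes, as in \cite{ABF}.

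\section{Tropical incidence problems}

\subsection{Stretched matrices}

Let $m_j=\sum_a\mu_{ja}x_a$ be linear forms, called \emph{rows}. In this section the coefficients are real Hahn series. The value group is a lexicographic sum of copies $\Gamma_a$ of $\RR$, one for each column, later columns dominating. We write $\lg x$ for minus the valuation, and $x\approx y$ if $x/y-1$ is infinitesimal.

We call $\mu$ \emph{stretched} if its entries are positive and the orders $M_{ja}=\lg\mu_{ja}\in\Gamma_a$ are linearly independent over $\QQ$ and decrease with $j$. Submatrices inherit this property. The entries are algebraically independent over $\RR$. So, by the Tarski--Seidenberg principle, finitely many semialgebraic statements about a stretched matrix also hold on a nonempty open set of positive real matrices. We call general members of such a set stretched as well.

\begin{lem}\label{one}
Let $\mu$ be stretched, fix a row $r$ and a column $v$, and put $b_{jp}=\mu_{jv}\mu_{rp}/\mu_{jp}$ for $j\ne r$, $p\ne v$. Let $(n_{jp})$ be a nonzero matrix with entries $0,\pm1$ and zero row and column sums. Suppose that there are at most two entries $+1$ in each row, in each column, and in one of the two parts of any splitting of the columns. Then all roots of
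\[\Phi(\tau):=\prod(1+\tau/b_{jp})^{n_{jp}}=1\]
are real.
\end{lem}

\begin{proof}
Let $\tau\neq0$ be a root, and call a factor active if $\lg\tau\ge\lg b_{jp}$. The $\lg b_{jp}$ are linearly independent, so some factor is active. If $\lg\tau=\lg b_{jp}$, another factor must be active, and the product of the other factors has nonzero order. Then $\tau\approx-b_{jp}$, and $\tau$ is real by Hensel's lemma. Otherwise $\Phi\approx c\tau^\sigma$, where $c>0$ and $\sigma\ne0$ is the sum of the active exponents. It suffices to show $|\sigma|\le2$.

Examine the equation $\sum_{\rm active}n_{jp}(\lg\tau-\lg b_{jp})=0$ column by column, from the dominant one down. Let $p$ be a column dominating $v$. If the $\Gamma_p$-component of $\lg\tau$ is nonzero, each lower column is entirely active or inactive, so $|\sigma|\le2$. If it is zero, the equation shows that column $p$ has no active factor, and we discard it.

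On reaching $v$, what remains of each row is entirely active or inactive, except for a row $j$ such that $M_{jv}$ is the $\Gamma_v$-component of $\lg\tau$. If there is no such row, $\sigma$ is the sum of the remaining entries of the active rows. It is also minus the sum of their discarded entries, so $|\sigma|\le2$. If there is one, the equation shows that every other row contributes $0$ to $\sigma$, and again $|\sigma|\le2$.
\end{proof}

\subsection{Conics meeting lines on a tetrahedron}

A \emph{pattern} assigns two rows to each face $x_i=0$ of $\PP^3$, using each row at most twice in all. It defines eight lines $x_i=m_j=0$. A line is \emph{double} if a face receives the same row twice. A \emph{solution} is a conic which meets the simple lines at distinct points and whose plane contains the double lines. Let $p_k$ be the number of sets of $k$ disjoint pairs of concurrent simple lines.

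\begin{lem}\label{count}
For general rows the solutions are smooth conics. Their number is $92-18p_1+4p_2-p_3$ if there is no double line, and $8-p_1$ if there is one.
\end{lem}

\begin{proof}
Choose a conic, then a point on it for each simple line, and then the planes $x_i=0$ and $m_j=0$ through these points. Letting two points on a common plane coincide loses one parameter and one condition. Other coincidences lose more, or make four planes concurrent. Hence, for general planes, finitely many conics satisfy the incidence conditions. They are smooth, and have no coincidences other than passing through the intersection points of some disjoint pairs of lines.

The conditions on the planes have independent differentials, so all these solutions are simple. We apply inclusion--exclusion to the intersection points, using Schubert's numbers \cite{Sch}. For $k=0,\dots,4$ there are $92,18,4,1,0$ conics through $k$ points which meet $8-2k$ lines. There are $8,1,0,0$ conics through $k$ points which meet $6-2k$ lines and whose plane contains a given line.
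\end{proof}

Each solution is thus a general point of an irreducible family of configurations. The same holds for the lines and pairs of lines below, and we use this to discard accidental coincidences.

Let $\sum\lambda_ax_a=0$ be the plane of a solution and put $\omega_{ja}=\mu_{ja}/\lambda_a$. On the face with vertices $a,b,c$, the point on $m_j=0$ satisfies
\[(\lambda_ax_a:\lambda_bx_b:\lambda_cx_c)=(\omega_{jb}-\omega_{jc}:\omega_{jc}-\omega_{ja}:\omega_{ja}-\omega_{jb}).\]
Orient the faces as the boundary of the tetrahedron. Let $n^j_{ac}$ be the coefficient of the edge $ac$ in the boundary of the faces receiving row $j$. Carnot's theorem, for the triangle cut out by the faces other than $x_a=0$, reads
\begin{equation}\label{carnot}
\prod_j\prod_{c\ne a}(\omega_{ja}-\omega_{jc})^{n^j_{ac}}=1 .
\end{equation}

\begin{lem}\label{double}
For stretched $\mu$, the solutions of a pattern with one double line are real. So are the two transversals to four lines $x_i=m_{r_i}=0$ with distinct $r_i$.
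\end{lem}

\begin{proof}
A plane through $x_v=m_r=0$ has $\lambda_p=\mu_{rp}$ for $p\ne v$ and $\lambda_v=-\tau$. Equation \eqref{carnot} with $a=v$ is then of the form treated in Lemma~\ref{one}. So is the condition of Menelaus that this plane meet the other three lines in collinear points.
\end{proof}

\begin{lem}\label{forty}
Let $\mu$ be stretched with rows $0,\dots,7$ and columns $0,\dots,3$. The $40$ solutions of the pattern assigning rows $i$ and $i+4$ to the face $x_i=0$ are real.
\end{lem}

\begin{proof}
Fix a solution and write $w_{ja}=\lg\omega_{ja}=M_{ja}+X_a$. Consider the three differences $\omega_{ja}-\omega_{jc}$ around the face of row $j$. Two have the same order, and the order of the third is smaller by some $\delta_j\ge0$. If $\delta_j>0$, call the corresponding edge $bc$ \emph{short}. Call it and the row \emph{tight} if moreover $\omega_{jb}\approx\omega_{jc}$.

In a tight row $w_{jb}=w_{jc}$. In any other row $\delta_j$ is the difference of the two largest $w_{ja}$ on the face. So each row expresses a difference of two of its $M_{ja}$ as a linear function of $\delta_j$ and of $X$ modulo constants. These eight differences are independent. Hence the $\delta_j$ satisfy at most three independent linear relations over $\QQ$. If they satisfy three, there is no further equality $w_{ja}=w_{jc}$ on the face of row $j$, and the eight functions determine $(X,\delta)$ subject to the relations. Moreover no edge is tight for two rows, and the tight edges form a forest.

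\emph{The short edges form a connected graph on the four vertices.} Suppose that they form $k$ components and that $z$ of the $\delta_j$ vanish. By \eqref{carnot} the $\delta_j$ define a flow without sources along the short edges. Thus $z+4-k\le3$. If $k\geq 3$, at most one edge is short. The four rows whose faces miss it give $z\ge4$, a contradiction.

If $k=2$, multiply the equations \eqref{carnot} over one component. Each row whose face meets both components contributes a factor $(1+\epsilon_j)^{\pm1}$ with $\lg\epsilon_j=-\delta_j$, and the signs cancel. So the least of these $\delta_j$ occurs twice. It is positive since $z\le1$.

If a component is a vertex $v$, there are six such rows. The equality just found is a third relation, because every flow relation involves at least four of the six. Adding one constant to $X_v$ and to these six $\delta_j$ preserves the three relations and the eight functions, a contradiction.

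If the components are $\{a,b\}$ and $\{c,d\}$, we may assume that no row on the faces $x_a=0$, $x_c=0$ is tight. Then $w_{jb}>w_{jd}$ for both rows on the first face, and $w_{jb}<w_{jd}$ for both rows on the second. But these rows alternate, and $w_{jb}-w_{jd}$ is monotone in $j$. Hence $k=1$ and $z=0$.

\emph{Reduction to a binomial system.} For a non-tight edge with $a<c$,
\[\prod_j(\omega_{ja}-\omega_{jc})^{n^j_{ac}}\approx\gamma_{ac}(-\lambda_a/\lambda_c)^{s_{ac}},\qquad s_{ac}=\sum_{w_{jc}>w_{ja}}n^j_{ac},\]
with $\gamma_{ac}>0$. The sum runs over an initial segment of rows, so
\[s_{01},s_{03},s_{12},s_{23}\in\{0,1\},\qquad s_{02},s_{13}\in\{0,-1\}.\]
Let $F$ be the lattice of $Y\in\ZZ^4/\ZZ(1,1,1,1)$ constant along tight edges. Give it the form $K(Y,Y)=\sum s_{ac}(Y_a-Y_c)^2$.

Along tight edges the leading term of $\lambda_a/\lambda_c$ is known and positive. The products of the equations \eqref{carnot} with exponents $Y\in F$ give a binomial system for the leading terms of the other ratios. Its matrix is $K$, and the right-hand side attached to $Y$ has sign $(-1)^{K(Y,Y)}$. The remaining equations give the leading terms of the tight differences.

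The form $K$ is nondegenerate: since the short edges are connected, a vector in its kernel would give a nontrivial relation among the $M_{ja}$. By Hensel's lemma the solution is determined by its leading terms. If the linear form $K(Y,\cdot)$ is even, so is $K(Y,Y)$. Therefore the binomial system has a real solution, and it remains to prove $|\det K|\le2$.

\emph{The determinant.} On a triangle with coefficients in $\{0,\pm1\}$, other than $\pm(1,1,1)$, the determinant is at most $2$ in absolute value, whichever edges are tight. Pendant edges do not affect this bound. We use primes for components in $\Gamma_3$. If $a,c\le2$ and $X'_a\ne X'_c$, the edge $ac$ is not tight and $s_{ac}=0$. So we are done unless $X_0'=X_1'=X_2'$.

In that case let $\varphi_i$ be the sum of $\max(0,w'_{j3}-X_0')$ over $j=i,i+4$. Then $\varphi_0\ge\varphi_1\ge\varphi_2\geq 0$, with equalities only between zeros. By \eqref{carnot},
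\[(\varphi_1-\varphi_2)Y_0+(\varphi_2-\varphi_0)Y_1+(\varphi_0-\varphi_1)Y_2=0\qquad(Y\in F).\]
If $\varphi_1>0$, then $Y_0=Y_1=Y_2$ on $F$, and $|s_{03}+s_{13}+s_{23}|\le2$. If $\varphi_0>\varphi_1=0$, then $Y_1=Y_2$ on $F$ and $s_{13}=-1$. We get a triangle with coefficients $s_{01}+s_{02}$, $s_{03}\ge0$ and $s_{13}+s_{23}\le0$, to which the bound applies.

If $\varphi_0=0$, only row $0$ can contribute to the edges at $3$, and the edge $03$ drops out. Eliminating $Y_0$ either leaves the edge $12$ unchanged, or contracts it, or adds $s_{01}$ or $s_{02}$ to its coefficient. The last case occurs when the other edge at $0$ is tight. The same holds for $Y_3$. Thus $|\det K|\le2$ unless $02$ and $13$ are tight and $s_{01}=s_{12}=s_{23}=1$. But then $w_{01}=w_{03}>w_{02}$, which forces $s_{12}=0$.
\end{proof}

\subsection{Pairs of lines}

\begin{lem}\label{pairs}
Let $\mu$ be stretched with columns $1,2,3,\alpha,\alpha'$ in any order. Take distinct rows $r_1,r_2,r_3$ and distinct rows $r_1',r_2',r_3'$, with $r_i=r_i'$ for exactly $e$ indices. Consider pairs of lines $L\subset\{x_{\alpha'}=0\}$, $L'\subset\{x_\alpha=0\}$ which meet at a point with $x_1x_2x_3\ne0$, such that $L$ meets each $x_i=m_{r_i}=0$ and $L'$ meets each $x_i=m_{r'_i}=0$. There are $4-e$ such pairs, and they are real.
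\end{lem}

\begin{proof}
Put $a_{ik}=\mu_{r_ik}$ and $\beta_i=\mu_{r_i\alpha}$. The lines $L$ sweep out a quadric. Its trace on the plane $x_\alpha=x_{\alpha'}=0$ is the conic
\[Q=\sum_{\rm cyclic}\beta_1x_1(a_{21}a_{31}x_1+a_{21}a_{32}x_2+a_{23}a_{31}x_3).\]
Define $a',\beta',Q'$ likewise. As $\beta$ varies, $Q$ moves in a net with the three simple base points $x_i=m_{r_i}=0$. The count follows from the theorems of B\'ezout and Bertini.

Suppose $r_1=r_1'=r$. The pair lies in a hyperplane $\tau x_1=\sum_{p\ne1}\mu_{rp}x_p$. Let $c^j_p$ be the coefficients of $m_j$ after eliminating $x_1$. The two lines are rational in $\tau$, and they meet when
\[\frac{c^{r_3}_\alpha\, c^{r_2}_3}{c^{r_3}_2\,c^{r_2}_\alpha}=\frac{c^{r'_3}_{\alpha'}\,c^{r'_2}_3}{c^{r'_3}_2\,c^{r'_2}_{\alpha'}}.\]
Lemma~\ref{one} applies to this equation.

Suppose $e=0$. The ratios of entries defining $Q$ are then independent of those defining $Q'$, so the two tropical conics meet transversally. Their edges have weight one, since the coefficient of $x_ix_k$ dominates the geometric mean of those of $x_i^2$ and $x_k^2$. At a crossing, two primitive monomials take given negative values. If the multiplicity is two, the exponents agree modulo $2$ and the product of the values is positive, so both solutions are real. The only other possibility is multiplicity three, for edges dual to two different medians of the Newton triangle. We exclude it.

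Suppose that $\alpha$ is the dominant column. The bounded edges of $Q'$ have zero $\Gamma_\alpha$-component. The equation of a median edge of $Q$ involves some $\beta_i/\beta_k$, so it fails there. The case of $\alpha'$ is the same.

So suppose that column $1$ dominates. The possible medians join $x_2^2$ to $x_1x_3$, and $x_3^2$ to $x_1x_2$. On them the $\Gamma_1$-component of $\lg(x_2/x_1)$ is $\max(M_{r_21},M_{r_31})$. A crossing requires this maximum to come from the same row for $Q$ and $Q'$, say $r_2=r_3'$. Scale the coordinates so that this row has entries $1$, and put $x=x_2/x_3$. Near the crossing $Q$ is, to leading order,
\[-\frac{x_1}{x_3}=\frac{(a_{12}x+a_{13})(a_{32}x+\beta_3)}{\beta_1a_{32}x+\beta_3a_{13}}.\]
On a median edge, $\lg x$ lies between the orders of $B=\beta_3/a_{32}$ and $C=Ba_{13}/\beta_1$. The formulas for $Q'$ follow by adding primes and exchanging $2$ and $3$. The two possible crossings give
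\[x^3\approx\frac{B}{B'}\,\frac{a_{13}a'_{13}}{a_{12}a'_{12}}\qquad\text{or}\qquad x^3\approx\frac{C}{C'}.\]
By symmetry the next column in dominance is $\alpha$ or $2$. In the first case $\lg x$ has zero $\Gamma_\alpha$-component, because $-\lg x$ lies between $\lg B'$ and $\lg C'$. Neither right-hand side has this property. In the second case the $\Gamma_2$-component of $\lg x$ is $-\lg a_{32}$. Then $a_{32}^2$ has the order of $a_{12}a'_{12}$ or of $a'_{12}$, contrary to independence.
\end{proof}

\section{Maximality}

\subsection{Limit solutions}\label{limit}

The conics on our threefolds are the zeros of a section of a globally generated bundle on the Hilbert scheme of conics. Let $N$ be its top Chern number. Any such threefold has at most $N$ isolated conics, counted with multiplicity.

For a degenerating real family we write the equations of a conic, after rescaling, as a square system which stays regular in the limit. A \emph{limit solution} is an isolated solution of the limit system. It gives at least one isolated conic on nearby members. Suppose that we find $N$ limit solutions giving distinct conics. Then each gives exactly one, and that conic is simple. It is real if the limit solution is real. These conics persist on a nearby general real threefold, which has no others.

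Near a pair of lines we parametrize the conic by the curve $st=q$, each coordinate being a combination of $1,s,t$. A form of degree $d$ becomes a combination of the $2d+1$ monomials $1,s^k,t^k$. Four linear normalizations remove the choice of parametrization. A coordinate which vanishes on the line $s=0$ in the limit $q=0$ can be written $sQ(t)$ with $Q$ quadratic.

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Take coordinates $x_0,x_0',\dots,x_3,x_3'$ on $\PP^7$, in this order, and a stretched real matrix with rows $m_0,\dots,m_7$. Let $0<c_0\ll c_1\ll c_2\ll c_3$, and consider the threefolds
\[x_ix_i'=\varepsilon\,c_i\,m_im_{i+4},\qquad i=0,\dots,3.\]
At $\varepsilon=0$ we get a union of $16$ spaces $\PP^3$.

\emph{Smooth conics.} Near a conic in the space $x_0'=\dots=x_3'=0$, write $x_i'=\varepsilon u_i$. The equations become $u_ix_i=c_im_im_{i+4}$ on the conic. They hold for the $40$ solutions of Lemma~\ref{forty}. They also hold for the eight patterns in which one face receives one of its two rows twice. Each of these has $8-3=5$ solutions, real by Lemma~\ref{double}. This gives $16\cdot80$ real limit solutions.

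\emph{Pairs of lines.} Take two of the spaces, differing in a set $D$ of indices, and a line in each, the two lines meeting at a point $n$. Let $st=\varepsilon$. For $i\in D$ write the two coordinates with index $i$ as $sQ_i(t)$ and $tQ'_i(s)$. Then the $a_i=Q_i(0)$ and $b_i=Q_i'(0)$ record the directions of the lines. The equation $Q_iQ_i'=c_im_im_{i+4}$ is uniquely solvable at $\varepsilon=0$ when
\begin{equation}\label{node}
a_ib_i=c_i\,m_i(n)\,m_{i+4}(n)\neq0\qquad(i\in D).
\end{equation}
One of these conditions only fixes a scale. For $i\notin D$ we rescale as for smooth conics. The condition is that each line meet the $i$-th face of its space on $m_i=0$ or on $m_{i+4}=0$, which leaves four choices.

There are $32$ pairs of spaces with $|D|=1$. By Lemma~\ref{pairs} the $64$ choices give $64\cdot4-3\cdot32=160$ real solutions for each pair.

There are $48$ pairs with $|D|=2$, say $D=\{0,1\}$, and $16$ choices. The point $n$ moves on an edge and determines both lines, each of which moves in a ruling of a quadric. So $a_0/a_1$ and $b_0/b_1$ have degree one in $n$. Condition \eqref{node} says that $a_0b_0m_1m_5/(a_1b_1m_0m_4)$ takes the small value $c_0/c_1$. This function has degree four and four simple real zeros. We get $4$ real solutions.

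There are $32$ pairs with $|D|=3$, and $4$ choices. Now $n$ is a vertex, and each of the vectors $a$ and $b$ satisfies one linear equation. By \eqref{node} the second equation is $\sum_{i\in D}\gamma_ic_i/a_i=0$, with fixed $\gamma_i\ne0$. One $c_i$ dominates, so there are $2$ real solutions, near the zeros of the other two $a_i$.

The limit conics are distinct, and their number is
\[16\cdot80+32\cdot160+48\cdot16\cdot4+32\cdot4\cdot2=9728.\qedhere\]
\end{proof}

\section{Case of the quintic}

Take a stretched real $5\times5$ matrix, and consider the quintics
\[x_1x_2x_3x_4x_5-\kappa\,m_1m_2m_3m_4m_5+\varepsilon h=0,\qquad0<\varepsilon\ll\kappa\ll1.\]
Let $X_\kappa$ be the member with $\varepsilon=0$. It contains the $25$ planes $\Pi_{ij}=\{x_i=m_j=0\}$ and has $100$ nodes $x_i=x_{i'}=m_j=m_{j'}=0$. Each plane contains a $4\times4$ grid of nodes.

\subsection{Isolated conics}\label{isolated}

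We let $\kappa\to0$ and find four kinds of limit solutions.

(a) Put $x_1=\kappa u$. The equation $ux_2\cdots x_5=m_1\cdots m_5$ holds on the solutions of every pattern in $x_1=0$. Patterns correspond to $2$-regular bipartite multigraphs on the $x_i$ and $m_j$, by deleting the vertex $x_1$. We sort these graphs by the half-lengths of their cycles. Lemma~\ref{count} gives the following numbers of solutions in the five hyperplanes $x_i=0$ together.
\[\begin{array}{l|ccccc}
\text{cycle type}&5&4,1&3,2&3,1,1&2,2,1\\\hline
\text{graphs}&1440&1800&600&1200&450\\
\text{no double line}&5\cdot16&12&3\cdot16+2\cdot15&0&12\\
\text{one double line}&0&4\cdot3&0&2\cdot2&4\cdot3
\end{array}\]
The totals are $189000$ and $31800$. The latter solutions are real by Lemma~\ref{double}.

(b) Put $st=\kappa$, $x_1=sQ_1(t)$ and $x_2=tQ_2(s)$. The equation is $Q_1Q_2x_3x_4x_5=m_1\cdots m_5$. It holds on the pairs of Lemma~\ref{pairs}. This gives $10\,(60^2\cdot4-3\cdot720)=122400$ real solutions.

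(c) Put $st=\kappa$, $(x_1,x_2,m_1)=s\,(Q_1,Q_2,Q_3)(t)$ and $x_3=tQ_4(s)$. The equation is $Q_1Q_2Q_4x_4x_5=Q_3m_2\cdots m_5$. The line $s=0$ is $x_1=x_2=m_1=0$. On it $Q_3$ is proportional to $x_4x_5$, and there are $6$ ways of sharing $m_2,\dots,m_5$ between $Q_1$ and $Q_2$. The other line lies in $x_3=0$ and meets the first. It is determined by the $12$ choices of distinct rows vanishing where $x_4$ and $x_5$ do. This gives $50\cdot3\cdot6\cdot12=10800$ real solutions.

(d) Put $st=\sqrt\kappa$, $x_i=sQ_i(t)$ for $i=1,2$, and $x_i=tQ_i(s)$ for $i=3,4$. The equation is $Q_1Q_2Q_3Q_4x_5=m_1\cdots m_5$. Both lines pass through the vertex $v=(0,0,0,0,1)$. For each line we choose the row vanishing where $x_5$ does and share the other four, in $30$ ways. The $a_i=Q_i(0)$ then satisfy
\[\mu_{j1}a_1+\mu_{j2}a_2=0,\quad\mu_{j'3}a_3+\mu_{j'4}a_4=0,\quad a_1a_2a_3a_4=\textstyle\prod_k m_k(v).\]
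As $\mu$ is positive, there are two real solutions up to $(s,t)\mapsto(cs,t/c)$. They differ by the sign of $x_1x_3$ near $v$. This gives $15\cdot30^2\cdot2=27000$ real solutions.

Different solutions give different conics, since they differ in their limits, in the planes $\Pi_{ij}$ that they meet, or in that sign. So $X_\kappa$ has at least $381000$ isolated conics. Of the corresponding limit solutions, $192000$ are known to be real.

The same substitution as in (a), with Lemma~\ref{double}, gives $5\cdot120\cdot2=1200$ simple real lines on $X_\kappa$. Each meets five of the planes $\Pi_{ij}$, at points in general position with respect to the nodes.

\subsection{Conics in families}\label{families}

Now fix $\kappa$ and let $\varepsilon\to0$. Represent a node by the vector $P=x_i\wedge x_{i'}\wedge m_j\wedge m_{j'}$. Its \emph{weight} $W(ii',jj')$ is $h(P)$ divided by the product of the six other forms at $P$. It is antisymmetric in each pair of indices. On $\Pi_{ij}$ we write it $W_P$. These numbers are the residues of a rational $2$-form on $\Pi_{ij}$, so $\sum_{P\in\Pi_{ij}}W_P=0$.

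We use the theorem of Orlik and Terao \cite{OrT}. For generic exponents of sum zero, a product of powers of linear forms spanning a space of dimension $d$ has $|\chi|$ critical points, all nondegenerate, on the projective complement of the hyperplanes. Its Euler characteristic is $\chi=\sum(-1)^k(d-k)b_k$, where $b_k$ is the sum of the absolute values of the M\"obius function over the flats of rank $k$.

(I) \emph{Conics in a plane.} Near a conic $q=0$ in $\Pi_{11}$ avoiding the nodes, put $x_1=\varepsilon u$ and $m_1=\varepsilon v$. The limit equation is $h\in(q,\,x_2\cdots x_5,\,m_2\cdots m_5)$, and it determines $u$ and $v$. It says that $h/q$ agrees with a cubic on the $16$ nodes. By Cayley--Bacharach duality this means $\sum W_P\,q'(P)/q(P)=0$ for every quadratic form $q'$. So the limit solutions are the critical points of $\prod q(P)^{W_P}$.

Here $b_0,\dots,b_3=1,16,120,552$, and
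\[b_4=1428+3\cdot96,\qquad b_5=2304+3\cdot288+27\cdot12+9\cdot16.\]
The terms count sets with no three collinear nodes, then a grid line with one or two further nodes, then two parallel or two crossing grid lines. Hence $|\chi|=1454$, for each of $25$ planes.

(II) \emph{Sections of two planes in a hyperplane.} Near a section $\lambda=0$ of $\Pi_{11}\cup\Pi_{12}$, put $x_1=\varepsilon u$ and $m_1m_2=\varepsilon q$. The limit equation in $x_1=0$ is
\[h\in(\lambda,\ m_1m_2,\ m_3m_4m_5,\ x_2\cdots x_5).\]
As in (I), we get the critical points of $\prod\lambda(P)^{W_P}$, where $P$ runs over the $24$ nodes lying in exactly one of the two planes.

These nodes lie by threes on eight lines and by fours on six lines, so $b_2=250$. The $12$ nodes in one plane have $b_2=53$ and $b_3=42$. Correcting for the four planes $x_i=0$ and the three planes $m_j=0$ gives $b_3=2\cdot42+2\cdot53\cdot12-4\cdot4-3\cdot9=1313$. Hence $|\chi|=881$, for each of $100$ pairs of planes.

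(III) \emph{Two lines through a node.} Let $P=\Pi_{11}\cap\Pi_{22}$ and $st=\varepsilon$. Put $(x_1,m_1)=s\,(Q_1,Q_2)(t)$, $(x_2,m_2)=t\,(Q_3,Q_4)(s)$ and $a_k=Q_k(0)$. With $A=x_3x_4x_5$ and $B=m_3m_4m_5$, the equation is
\[Q_1Q_3A-\kappa Q_2Q_4B+h=0.\]
The two lines have directions $\xi=a_4/a_3$ and $\eta=a_2/a_1$. On $s=0$ the equation determines $Q_1$ and $Q_2$. Taking residues gives
\[p:=-\frac{a_1a_3}{B(P)}=r(\xi),\qquad r(\xi)=-\sum_{B=0}\Res\frac{h\,dt}{tAB}.\]
The form $r(\xi)\,d\xi/\xi$ is the push-forward to the pencil of the residue along $B=0$ of the $2$-form above. It therefore has simple poles. Its residue is $W_{P'}$ at the direction of each of the nine nodes $P'$ off the grid lines through $P$. At $\infty$ it is the sum of the weights of the three other nodes on $x_2=0$. The remaining pole is $0$.

Define $r'(\eta)$ likewise on $\Pi_{22}$. The limit system reduces to
\[r(\xi)=r'(\eta)=p,\qquad\kappa\,\xi\eta\,B(P)/A(P)=1-W_P/p.\]
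Suppose that each of the four forms
\begin{equation}\label{forms}
(r-W_P)\frac{d\xi}\xi,\quad(r'-W_P)\frac{d\eta}\eta,\quad(r-r'(\infty))\frac{d\xi}\xi,\quad(r'-r(\infty))\frac{d\eta}\eta
\end{equation}
has eleven poles and nine simple real zeros, and that $W_P\,r(\infty)\,r'(\infty)\ne0$. For small $\kappa$ the implicit function theorem gives $81$ real solutions with $p$ near $W_P$, nine with $\eta$ near $\infty$, and nine with $\xi$ near $\infty$. This makes $99$, for each of $200$ pairs of planes.

(IV) \emph{A line in a plane and a simple line.} Let one of the $1200$ lines meet $\Pi_{11}$ at $n$. Add a line $L\subset\Pi_{11}$ through $n$ which avoids the nodes, parametrized as $(t,\xi t)$ in affine coordinates centred at $n$. Now put $A=x_2\cdots x_5$ and $B=m_2\cdots m_5$.

A first order deformation of this conic changes $(x_1,m_1)$ along $L$ by $(u,v)/t$, with $u,v$ quadratic. There is a pole exactly when the node of the conic is smoothed. The equation of $X_\kappa$ changes by $(uA-\kappa vB)/t$, which vanishes only if $u=v=0$. So the only first order deformation inside $X_\kappa$ is the rotation of $L$. The obstruction space is thus a line, and the obstruction defined by $h$ is $\sum_{B=0}\Res\,(th\,dt/AB)$. As in (III), it is proportional to $\sum W_P/(\xi-\xi_P)$, where the $\xi_P$ are the directions of the $16$ nodes. Its $14$ zeros are limit solutions.

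The four types give distinct conics, and their number is
\[25\cdot1454+100\cdot881+200\cdot99+6000\cdot14=228250.\]
Together with Section~\ref{isolated} we have found $609250$ limit solutions.

\subsection{Real critical points}

Let $V\subset\RR^E$ be a subspace and let $w\in\RR^E$ have sum zero. A critical point of $w$ on $V$ is a vector $x\in V_\CC$ without zero coordinates, up to scale, such that $y=w/x$ lies in $V_\CC^\perp$. Putting $\rho=\bar x/x$, we have $\sum w_a\rho_a=0$. Hence
\begin{equation}\label{var}
\sum w_a|\rho_a-c|^2=0\qquad\text{for every }c\in\CC.
\end{equation}
Call $w$ \emph{Lorentzian} if no entry is zero and one entry $w_s$ has sign opposite to all the others. Taking $c=\rho_s$ shows that its critical points are real, as in \cite{Var}. A Lorentzian vector has no vanishing proper partial sum. It stays Lorentzian when several entries, but not all, are replaced by their sum.

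\begin{lem}\label{compose}
Let $E=B\sqcup S$ with $|B|\ge2$. Let $w^0$ be generic among vectors of sum zero supported on $B$. Suppose that its critical points on $\{x_B:x\in V,\ x_F=0\}$ are real for every $F\subset S$. Let $w^1$ have sum zero, and suppose that $(w^1_a)_{a\in S}$, completed by the entry $w^1_*=\sum_Bw^1_b$, is Lorentzian. Then the critical points of $w^0+tw^1$ on $V$ are real for small $t>0$.
\end{lem}

\begin{proof}
Take a Puiseux branch $x(t)$ of critical points, and group the indices by the order of $x_a$. The limit of the space $x^{-1}V_\CC$ is a direct sum of spaces supported on the groups. It contains $(1,\dots,1)$, hence the indicator vector of each group, and it is orthogonal to $w^0$. So $B$ lies in one group. Normalize one coordinate in $B$ to $1$.

If $x$ were unbounded, its leading vector would be supported in $S$. Pairing that vector with $y$ would give a vanishing partial sum of $w^1$. So $x$ is bounded, and by symmetry so is $y$. Write $S=F\sqcup Z\sqcup G$, where $y(0)\ne0$ on $F$, $x(0)\ne0$ on $G$, and both vanish on $Z$. Then $x_F$ and $y_G$ are $O(t)$.

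Let $V'=\{x_{B\cup Z}:x\in V,\ x_F=0\}$. On $B\cup Z$ we have $x=x'+O(x_F)$ and $y=y'+O(y_G)$, with $x'\in V'_\CC$ and $y'\perp V'$, the corrections being given by real linear maps. The product $x_B(0)y_B(0)=w^0$ is generic. So the orthogonal spaces $V'\cap\RR^B$ and $V'^\perp\cap\RR^B$ have complementary dimensions, and $V'$ splits along $B\sqcup Z$. It follows that $t\sum_Zw^1_a=\sum_Zx_ay_a=o(t)$. Hence $Z$ is empty.

The point $x_B(0)$ is real by hypothesis, and nondegenerate by genericity. Put $z=\rho-1$ and $\delta=\max_S|z_a|$. Comparing the equations on $B$ with their conjugates gives $z_b=O(t\delta)$ for $b\in B$.

Thus $\bar x-x$ is within $O(t\delta)$ of a vector of $V_\CC$ supported on $G$. Pairing that vector with $y$ gives $\sum_Gw_a^1z_a=O(t\delta)$. The same holds for $F$, by symmetry and conjugation. Also \eqref{var} with $c=1$ gives $\sum_Sw^1_a|z_a|^2=O(t\delta^2)$. Put $z_*=0$ and let $s$ be the index with the exceptional sign. Then
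\[\sum_{a\in S\cup\{*\}}w^1_a|z_a-z_s|^2=O(t\delta^2).\]
All the terms have the same sign, so $\delta=0$ and $x$ is real.
\end{proof}

\subsection{Choice of the weights}

\begin{proof}[Proof of Theorem~\ref{quintic}]
Nodes are products of two edges of the complete graph on five vertices. Let $h$ be a product of three distinct $x_i$ and two distinct $m_j$, or the reverse. Its weights are a multiple of the tensor product of an edge and an oriented triangle. Call these tensors \emph{generators}. They span the space defined by the $25$ relations $\sum_{\Pi_{ij}}W_P=0$. Any nonzero combination of these relations involves at least $16$ nodes, since every nonzero coboundary on the graph involves at least four edges.

For $2\le a,b\le5$ let $S_{ab}$ be the grid of nodes $(ia,jb)$ with $i<a$, $j<b$. Order these sets lexicographically. The difference of two nodes in a row or column of $S_{ab}$ is a generator, up to a node in an earlier set. Choose a rooted spanning tree of such differences. Add up the corresponding generators, with positive coefficients decreasing rapidly away from the root. For $(a,b)\ne(2,2)$ we get a vector $W^{ab}$ which is Lorentzian on $S_{ab}$ and zero on later sets. Let
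\[W=\sum t_{ab}W^{ab},\]
where the $t_{ab}>0$ decrease rapidly and all the coefficients are generic.

In (I) and (II) the relevant nodes form the product of two cuts of the graph, and the space $V$ does not depend on $\kappa$. The first nonzero restriction of a $W^{ab}$ to these nodes is Lorentzian on its support. Each later $S_{ab}$ meets them in a proper subset, on which the orientations agree up to a common sign. At each step the weights are generic, subject to having sum zero, on the nodes met so far. So Lemma~\ref{compose} applies inductively to all the minors of $V$. Hence the solutions (I) and (II) are real.

For (III) and (IV) we use the following remark. Consider a real logarithmic form on $\PP^1$ with fixed real poles, whose residues are nonzero and close to $(1,-1,0,\dots,0)$. It has one zero near each pole except the first two, so its zeros are real and simple.

On a plane $\Pi_{ij}$ a generator has either no nonzero weights or two opposite ones. The same is true of its residues in each form \eqref{forms}. Indeed, the first two forms merely place the weight of $P$ at $\infty$. In the third, a generator with $r'(\infty)\neq0$ has residues only at $0$ and $\infty$, and the fourth is symmetric. So the remark applies, the first generator with nonzero residues dominating. The quantities required to be nonzero in (III) involve fewer than $16$ nodes, so they are nonzero. Hence the solutions (III) are real for small $\kappa$.

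In (IV) the $16$ poles depend on $\kappa$. As $\kappa\to0$ they converge to a stable pointed curve with real components, which does not depend on $W$. The limit form has nonzero residues at the double points, these being proper partial sums of the weights. The remark applies on each component. So the $14$ zeros are real and simple for small $\kappa$.

We choose $\mu$, then $h$ with weights $W$, then $\kappa$, and then $\varepsilon$. The $609250$ limit solutions account for all the conics, and $192000+228250=420250$ of them have been shown to be real. Section~\ref{limit} completes the proof.
\end{proof}

The quintic problem is therefore maximal if the patterns without double line in Section~\ref{isolated}(a) have only real solutions for a stretched matrix. The proof of Lemma~\ref{forty} does not cover these patterns, because their faces share rows.

\end{document}
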